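\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lm]{Definition}
\newcommand{\qcoh}{\operatorname{Qcoh}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\title{Categorical Logarithmic Hodge Theory by Rescaling}
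\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of Vaintrob's theorem that the Hochschild homology of the log-coherent category $\qcoh_{log}(U,X,D)$ is the cohomology of logarithmic forms, and that its periodic cyclic homology is the de Rham cohomology of $U$. The proof treats all toroidal $X$ at once and identifies the whole mixed complex, with its product. It rests on one observation: a finitely generated module supported on a toric boundary is killed by a power of a monomial, and extracting $n$th roots divides the exponent by $n$. The same observation proves derived invariance under toroidal modifications. Neither mirror symmetry nor resolution of singularities is used. We work over an algebraically closed field $k$ of characteristic zero.
\end{abstract}

\section{Introduction}
\subsection{Goals of this paper}
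To a smooth variety $U$ with a toroidal partial compactification $X$ and boundary $D$, Vaintrob \cite{V} attaches a symmetric monoidal Abelian category $\qcoh_{log}(U,X,D)$ of almost quasicoherent sheaves on the infinite root stack. He studies it through a mirror equivalence with sheaves on a real torus. Our aims are the following.
\begin{enumerate}
\item Compute the Hochschild theory of this category by commutative algebra.
\item Deduce its independence of the compactification from the same lemma.
\item Make precise the sense in which its Hochschild homology must be taken.
\end{enumerate}

\subsection{Logarithmic Hodge theory}
Write $\Omega^q_{log}$ for the vector bundle of logarithmic $q$-forms on $X$. These bundles form a complex which computes $H^*_{dR}(U)$. The main theorem of \cite{V} recovers this complex from the category. We prove it in the following form, where $CH$ denotes the Hochschild complex.

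\begin{thm}\label{forms}
For every toroidal triple $(U,X,D)$, proper or not, there is a multiplicative equivalence of mixed complexes
\[
CH\big(\qcoh_{log}(U,X,D)\big)\simeq R\Gamma\Big(X,\bigoplus_q\Omega^q_{log}[q]\Big),
\]
under which Connes' operator corresponds to the de Rham differential. In particular
\[
HH_n\cong\bigoplus_{q-i=n}H^i(X,\Omega^q_{log}),\qquad
HP_\epsilon\cong\bigoplus_{i\equiv\epsilon\bmod 2}H^i_{dR}(U),
\]
and the noncommutative Hodge-to-de Rham spectral sequence is the logarithmic one, made $2$-periodic.
\end{thm}

The Hochschild homology of a large category requires a convention, and here we must depart from the letter of \cite{V}. That paper suggests the cyclic bar complex of the countably generated objects, but countable direct sums make this complex acyclic, by the Eilenberg swindle. Its actual computations \cite[\S5]{V} use two other objects: the self-Tor of the diagonal, and the complex
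\begin{equation}\label{eq:V}
\hom\big(\cI,\ \cI\otimes CH^{par}_*(\qcoh_{par})\big),
\end{equation}
where $\cI$ is the boundary ideal. We take the first as the definition (Definition~\ref{def:CH}). It depends only on the symmetric monoidal derived category, and for a scheme it is the usual Hochschild complex. Proposition~\ref{loop} shows that it agrees with the global sections of \eqref{eq:V}.

The other standard candidate is the trace of the identity functor. We compute it in \S\ref{trace}. Theorem~\ref{forms} would be false for the trace, but for proper $X$ the dual of the trace gives the groups $HH_n$ above.

We also reprove the invariance theorem of \cite{V}. It is not used in the proof of Theorem~\ref{forms}.

\begin{thm}\label{inv}
Pullback along a strict toroidal modification $\tau:X'\to X$ is a symmetric monoidal equivalence of derived log-coherent categories, both bounded and unbounded.
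\end{thm}

\subsection{Dilations in place of mirror symmetry}
The argument in \cite{V}, the only earlier one we know, reduces Theorem~\ref{forms} to normal crossings by Theorem~\ref{inv}, and then to a line by a K\"unneth formula. Both Theorem~\ref{inv} and the case of a line are read off from the mirror equivalence, whose proof was completed by Kuwagaki and Zhang \cite{KZ}. We replace these steps by the four short lemmas of \S\ref{local}. What remains is formal.

The idea that $\hom(\cI,-)$ creates the form $d\log x$ is Vaintrob's. The closest precedent for our computation is the theorem of Corti\~nas, Haesemeyer, Walker and Weibel \cite[\S6]{CHWW} that the Hochschild homology of a toric variety becomes Danilov's differential forms once dilations are inverted. Lemma~\ref{hkr} is a weak form of their result, for which finite generation suffices. Shrinking a bound on torsion along a tower is a familiar device in almost mathematics \cite{GR}. The treatment of Hochschild homology by loop spaces comes from \cite{BZFN,BZN,TV}.

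There are also logarithmic Hochschild theories defined from the log scheme itself, without a category of sheaves \cite{Ro,Ol,HHL}. A $p$-adic comparison with the infinite root stack is given in \cite{BLMP}. The introduction of \cite{HL} points to recent work on dualizable categories of log modules along Vaintrob's lines, which we have not been able to consult.

\section{Preliminaries}
\subsection{Toroidal charts}
Let $M$ be a lattice of rank $r=\dim X$. Let $v_1,\dots,v_s\in M^\vee$ be the primitive ray generators of a strongly convex cone $\sigma$. Put
\[
Q=\{a\in M_\qq:\langle a,v_i\rangle\ge0\text{ for all }i\},\qquad
S_n=k[Q\cap\tfrac1nM],\qquad S=S_1,\qquad S_\infty=k[Q].
\]
Fix $p\in M$ with all $\langle p,v_i\rangle>0$, and write $t^e=x^{ep}$ for $e\in\qq$. Then $S[1/t]=k[M]$.

A \emph{chart} is an affine \'etale $V=\spec A\to X$ together with an \'etale map $V\to\spec S$, such that the preimage of $U$ is the locus $t\ne0$. The triple $(U,X,D)$ is \emph{toroidal} if $X$ is a separated variety covered by charts. A factor $\mathbb A^1$ without boundary, allowed in \cite{V}, is covered by two copies of $\mathbb G_m$. On a chart, $\Omega^q_{log}=A\otimes\wedge^qM$, where $m\in M$ stands for $d\log x^m$.

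\subsection{Almost zero modules}
Given a chart, put
\[
R=A\otimes_SS_\infty,\qquad \Lambda=M_\qq/M,\qquad I=\bigcup_{n\ge1}t^{1/n}R .
\]
The ring $R$ is \'etale over $S_\infty$. It is $\Lambda$-graded, with degree zero part $A$. The ideal $I$ is generated by the monomials in the interior of $Q$, so it is the ideal of the reduced boundary. It is an increasing union of free modules of rank one. Thus it is flat, and $I\otimes_RI=I$.

A module $N$ is \emph{almost zero} if every $t^{1/n}$ kills it, or equivalently if $I\otimes N=0$. A map of complexes is an \emph{almost isomorphism} if its cone has almost zero homology.

\subsection{Tensor categories and loops}\label{tensor}
A \emph{tensor category} is a commutative algebra in presentable stable $k$-linear $\infty$-categories. \emph{Tensor functors} are the maps of such algebras, so they preserve colimits. For a tensor category $\cE$, the construction $B\mapsto\Mod_B(\cE)$ is a full embedding of commutative algebras in $\cE$ into tensor categories under $\cE$, and it commutes with base change along tensor functors \cite[\S\S4.8.4--4.8.5]{HA}.

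Let
\[
L\cE=S^1\otimes\cE=\cE\otimes_{\cE\otimes\cE}\cE
\]
be the self-intersection of the diagonal. A tensor functor out of $L\cE$ is a loop of tensor functors out of $\cE$. The circle acts on $L\cE$. Every tensor functor from $\cE$ to a tensor category with circle action extends uniquely to an equivariant one on $L\cE$.

\begin{defi}\label{def:CH}
The \emph{Hochschild complex} of $\cE$ is the commutative algebra $CH(\cE)=\End_{L\cE}(\one)$, with its circle action.
\end{defi}

For a commutative $k$-algebra $B$ we have $L\DD(B)=\DD(S^1\otimes B)$. So $CH(\DD(B))$ is the ordinary Hochschild complex $CH(B)=S^1\otimes B$. The same holds for separated schemes of finite type \cite{BZFN}.

Complexes with a circle action are the same as mixed complexes. We use the multiplicative form of this fact, due to To\"en and Vezzosi \cite{TV}. In characteristic zero, connective commutative algebras with circle action are equivalent to connective commutative dg algebras with a square-zero derivation of homological degree one. The equivalence applies to diagrams and preserves underlying algebras.

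\section{Log-coherent sheaves}\label{cat}
Let $\pi:\XX\to X$ be the infinite root stack of Talpo and Vistoli \cite[\S3]{TaV}. Over a chart it is $[\spec R/G]$, where $G=\spec k[\Lambda]$. (If $Q$ has units, the corresponding factor of $G$ acts freely and does not affect the quotient.) In particular $\XX$ has affine diagonal, and it equals $U$ over $U$. Its quasicoherent sheaves form the parabolic category $\qcoh_{par}$. Over a chart they are the $\Lambda$-graded $R$-modules, and $\pi_*$ takes the part of degree zero.

The ideals $I$ glue to an ideal $\cI\subset\oo_\XX$. By definition \cite[\S3]{V}, $\qcoh_{log}(U,X,D)$ consists of the sheaves $F$ for which $\cI\otimes F\to F$ is an isomorphism. As in \cite{V}, derived categories are glued from charts in the \'etale topology. From now on, functors on sheaves are derived.

Put $\cP=\DD(\XX)$. Given a tensor functor $\cP\to\cE$, let $\cE^a\subset\cE$ be the full subcategory on which $\cI\otimes F\to F$ is invertible. The functor $\cI\otimes-:\cE\to\cE^a$ is right adjoint to the inclusion. It is also the universal tensor functor inverting $\cI\to\one$. The derived log-coherent category is
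\[
\cC=\cP^a,
\]
and Theorem~\ref{forms} concerns $CH(\cC)$.

By the adjunction, $\RHom(\cI,F)=\RHom(\cI,\cI\otimes F)$. So $\RHom(\cI,-)$ inverts almost isomorphisms. For a commutative algebra $B$ in $\cP$ the adjunction also gives
\begin{equation}\label{eq:end}
\End_{\Mod_B(\cP)^a}(\one)=\RHom_\cP(\cI,B).
\end{equation}
Finally, any circle action on $\cE$ descends to $\cE^a$. Indeed, the circle is connected, so it preserves every isomorphism class, and hence the kernel of $\cE\to\cE^a$.

\section{Toric results}
\subsection{Local computations}\label{local}
Fix a chart.

\begin{lm}[Rescaling]\label{scale}
Let $(N_n)$ be a direct system of $S_n$-modules, indexed by divisibility. Suppose there is an integer $c\ge1$ such that $t^{c/n}$ kills $N_n$ for every $n$. Then $\varinjlim N_n$ is almost zero.
\end{lm}
\begin{proof}
If $n\mid n'$, then $t^{c/n}$ is a multiple of $t^{c/n'}$ in $S_{n'}$. So every $t^{c/n}$ kills the colimit.
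\end{proof}

The isomorphism $S\cong S_n$ given by $x^m\mapsto x^{m/n}$ takes $t$ to $t^{1/n}$. So when $N_n$ is built from $\frac1nM$ in the same way as $N_1$ is built from $M$, it is enough to know that some power of $t$ kills $N_1$.

Since $dx^a=x^a\,d\log x^a$, the Hochschild--Kostant--Rosenberg map
\[
f_0\otimes\dots\otimes f_q\mapsto\tfrac1{q!}\,f_0\,df_1\cdots df_q
\]
defines an $R$-linear map $\theta:HH_q(R)\to R\otimes\wedge^qM$.

\begin{lm}\label{hkr}
The kernel and cokernel of $\theta$ are almost zero.
\end{lm}
\begin{proof}
Hochschild homology commutes with \'etale base change \cite{WG}: we have $HH_q(R)=R\otimes_{S_\infty}HH_q(S_\infty)$. So we may take $R=S_\infty$. Then $\theta$ is the colimit of the maps
\[
\theta_n:HH_q(S_n)\to S_n\otimes\wedge^q(\tfrac1nM).
\]
The source $\Tor_q^{S\otimes S}(S,S)$ and the target of $\theta_1$ are finitely generated $S$-modules. After inverting $t$, the map $\theta_1$ is the classical isomorphism for the smooth algebra $k[M]$ \cite[\S3.2]{Lo}. So a power of $t$ kills its kernel and cokernel. Apply Lemma~\ref{scale}.
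\end{proof}

Next we dispose of the stabilizers. Give $R[\Lambda]=R\otimes k[\Lambda]$ the $R\otimes R$-algebra structure $f\otimes g\mapsto fg\,[\lambda]$, for $g$ of degree $\lambda$. This is the ring of functions on the action groupoid of $G$.

\begin{lm}\label{inertia}
The augmentation $k[\Lambda]\to k$ induces an almost isomorphism
\[
R[\Lambda]\otimes^L_{R\otimes R}R\longrightarrow R\otimes^L_{R\otimes R}R=CH(R).
\]
\end{lm}
\begin{proof}
Let $H$ be the homology of the source, and let $J\subset k[\Lambda]$ be the augmentation ideal. The ring $k[\Lambda]$ is a filtered union of semisimple algebras, so $k$ is flat over it. The map on homology is therefore $H\to H/JH$. It remains to show that $t^{1/n}J$ kills $H$ for each $n$.

For $a\in Q$, the elements $x^a\otimes1$ and $1\otimes x^a$ act identically on $H$. Thus $x^a([a]-1)$ kills $H$. If also $p/n-a\in Q$, then $t^{1/n}([a]-1)$ kills $H$. The elements $a$ satisfying both conditions form a neighborhood of $p/2n$ in $M_\qq$. So they generate $M_\qq$ as a group, and the corresponding elements $[a]-1$ generate $J$.
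\end{proof}

The last lemma says that almost sections are honest sections.

\begin{lm}\label{sections}
For a vector bundle $E$ on $X$, the natural maps
\[
R\Gamma(X,E)\to\RHom(\oo_\XX,\pi^*E)\to\RHom(\cI,\pi^*E)
\]
are isomorphisms.
\end{lm}
\begin{proof}
All three terms satisfy \'etale descent on $X$, so we may work on a chart with $E=\oo$. The first two terms are then $A$. Each $t^{1/n}R$ is a free graded module, so the third term is the derived inverse limit of the degree zero parts of $t^{-1/n}R$.

The $n$th of these is generated over $A$ by the $x^m$ with $m\in M$ and $\langle m,v_i\rangle\ge-\langle p,v_i\rangle/n$ for all $i$. Once $n>\max_i\langle p,v_i\rangle$, integrality forces $\langle m,v_i\rangle\ge0$. So the inverse system is eventually constant with value $A$.
\end{proof}

\subsection{Change of compactification}
A \emph{strict toroidal modification} $\tau:X'\to X$ is a map which, over each chart of some cover, is pulled back from the toric map given by a subdivision $\Sigma$ of $\sigma$.

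\begin{proof}[Proof of Theorem~\ref{inv}]
Work over such a chart. For $\rho\in\Sigma$ put $R_\rho=A\otimes_Sk[\rho^\vee\cap M_\qq]$. The spectra of these rings glue to a separated quasicompact scheme $f:W'\to\spec R$, and the root stack of $X'$ is $[W'/G]$.

The element $p$ is positive on every ray of $\Sigma$, so $f^*I$ is the boundary ideal of $W'$. Hence $\tau^*$ and $\tau_*$ commute with $\cI\otimes-$ and restrict to an adjunction between the log-coherent categories. It suffices to show that the unit and counit of $(f^*,f_*)$ are almost isomorphisms.

For a toric subdivision the derived direct image of $\oo$ is $\oo$ \cite[8.5.1]{Da}. Passing to the colimit over $n$ gives $f_*\oo=\oo$. So the unit is an isomorphism, by the projection formula.

By the \v Cech resolution, it is enough to check the counit on the direct image of a complex $N$ of $R_\rho$-modules. Over $\spec R_{\rho'}$ it is obtained by applying $-\otimes^L_{R_\rho}N$ to
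\[
\mu:R_{\rho'}\otimes^L_RR_\rho\to R_{\rho\cap\rho'}.
\]
By flatness we may take $A=S$. Then $\mu$ is the colimit of the analogous maps for the lattices $\frac1nM$. For $n=1$, each homology group of the cone is finitely generated over $k[\rho'^\vee\cap M]\otimes_Sk[\rho^\vee\cap M]$, and vanishes after inverting $t$. So $\mu$ is an almost isomorphism by Lemma~\ref{scale}. This proves the unbounded statement.

The functor $\tau_*$ preserves boundedness. To see that $\tau^*$ does too, we show that $\Tor_q^{S_\infty}(E,F)$ is almost zero for $q>r$ and all modules $E,F$. Let $K$ be the $r$th syzygy in a resolution of $S$ by finite free $S\otimes S$-modules. It becomes projective after inverting $t\otimes t$, because the diagonal of the torus has a Koszul resolution of length $r$. So multiplication on $K$ by some power $(t\otimes t)^c$ factors through a free module. Hence $t^{2c}$ kills
\[
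\Tor_q^S(E,F)=\Tor^{S\otimes S}_{q-r}(K,E\otimes_kF)
\]
for all $q>r$ and all $S$-modules $E,F$. Apply Lemma~\ref{scale} to $N_n=\Tor_q^{S_n}(E,F)$.
\end{proof}

\section{Forms and Hochschild homology}
Let $\Delta$ be the diagonal of $\XX$. We compare two commutative algebras in $\cP$:
\[
\cH=\Delta^*\Delta_*\oo_\XX,\qquad \cF=\bigoplus_q\pi^*\Omega^q_{log}[q].
\]
The first is the Hochschild complex of the parabolic category, viewed as a parabolic sheaf. It is the object written $CH_*^{par}(\qcoh_{par})$ in \eqref{eq:V}.

Cover $X$ by finitely many charts. Let $W\to\XX$ be the disjoint union of the corresponding schemes $\spec R$, and let $W_\bullet$ be its \v Cech nerve. Each $W_n$ is affine and pro-\'etale over $W$, and $\cP=\Tot\DD(W_\bullet)$.

\begin{prop}\label{loop}
We have $L\cP=\Mod_\cH(\cP)$ and $L\cC=(L\cP)^a$. Consequently
\[
CH(\cC)=\RHom(\cI,\cH)=\RHom(\cI,\cI\otimes\cH).
\]
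\end{prop}
\begin{proof}
We first check that $\cP$ is compactly generated. The finite root stacks $\XX_n$ are quasicompact algebraic stacks with quasi-finite separated diagonal. The derived category of any such stack is compactly generated by a perfect complex \cite[Theorem A]{HR}. On a chart, direct image along $\XX\to\XX_n$ takes the part of a module with degrees in $\frac1nM/M$. So these direct images preserve colimits and are jointly conservative. The pullbacks of the generators are therefore compact generators of $\cP$.

In particular $\cP$ is dualizable, so $\cP\otimes-$ commutes with limits. This gives
\[
\cP\otimes\cP=\Tot_m\Tot_n\DD(W_n\times W_m)=\DD(\XX\times\XX).
\]
As $\Delta$ is affine, $\cP$ is the category of $\Delta_*\oo$-modules in $\cP\otimes\cP$. Base change along $\Delta^*$ gives $L\cP=\Mod_\cH(\cP)$.

Tensor functors out of $\cC$ form a union of components in the space of tensor functors out of $\cP$, namely those inverting $\cI\to\oo$. A loop lies in this union exactly when its base point does. Hence $L\cC=(L\cP)^a$. The last assertion follows from \eqref{eq:end}.
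\end{proof}

We now build the comparison map. The algebra $\cF(W_n)$ has no $t$-torsion, so it embeds in the de Rham algebra of $W_n\times_XU$. It is stable under $d$, because $W_n$ is locally pro-\'etale over $\spec S_\infty$, where $dx^a=x^a\,d\log x^a$. Thus $(\cF(W_\bullet),d)$ is a cosimplicial algebra with circle action, by \S\ref{tensor}. It follows that the circle acts on
\[
\cT:=\Mod_\cF(\cP)=\Tot\DD(\cF(W_\bullet)).
\]
The functor $\cP\to\cT$ extends uniquely to an equivariant tensor functor $\Phi:L\cP\to\cT$. By Proposition~\ref{loop} and \S\ref{tensor}, $\Phi$ is extension of scalars along a map of algebras $h:\cH\to\cF$.

\begin{prop}\label{main}
The map $h$ is an almost isomorphism.
\end{prop}
\begin{proof}
Pull back to a component $Y=\spec R$ of $W$, lying over a chart $V$. By base change,
\[
\cH(Y)=\oo(Y\times_\XX Y)\otimes^L_{R\otimes R}R.
\]
The part of $Y\times_\XX Y$ over the diagonal of $V\times_XV$ is open and closed, and equals $Y\times G$. The rest lies over the complement of the diagonal of $Y\times Y$ and contributes nothing. So $\cH(Y)=R[\Lambda]\otimes^L_{R\otimes R}R$.

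By uniqueness of equivariant extensions, the composite $L\cP\to\cT\to\DD(\cF(Y))$ factors through $L\DD(R)$. Hence $h(Y)$ factors as
\[
\cH(Y)\longrightarrow CH(R)\longrightarrow\cF(Y).
\]
The first arrow is induced by the identity section $Y\to Y\times G$. It is an almost isomorphism by Lemma~\ref{inertia}.

The second arrow is an equivariant map of $R$-algebras. Writing $B$ for Connes' operator, it sends $f_0\,Bf_1\cdots Bf_q$ to $f_0\,df_1\cdots df_q$, and so does $\theta$. These classes generate $HH_q(R)$ after inverting $t$, since $R[1/t]$ is a filtered colimit of smooth algebras. The target has no $t$-torsion, so the second arrow induces $\theta$ on homology. It is an almost isomorphism by Lemma~\ref{hkr}.
\end{proof}

For the periodic statement we need a classical fact, due to Deligne \cite{De} for normal crossings. We include the usual argument.

\begin{lm}\label{dR}
Restriction to $U$ gives $\mathbb H^*(X,\Omega^\bullet_{log})\cong H^*_{dR}(U)$.
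\end{lm}
\begin{proof}
By descent we may work on a chart. For $j\ge0$, let $F_{i,j}\subset k[M]$ be spanned by the $x^m$ with $\langle m,v_i\rangle\ge-j$ and $\langle m,v_l\rangle\ge0$ for all $l>i$. Then $F_{1,0}=S$, and $\bigcup_jF_{i,j}$ is $F_{i+1,0}$ for $i<s$ and $k[M]$ for $i=s$. So it suffices to show that the complex
\[
A\otimes_S(F_{i,j}/F_{i,j-1})\otimes\wedge^\bullet M
\]
is acyclic for $j\ge1$.

Let $\iota$ be contraction with $v_i$. Then $d\iota+\iota d$ acts on coefficients by the derivation $\partial$ with $\partial x^m=\langle m,v_i\rangle x^m$. Let $\mathfrak p\subset S$ be the ideal spanned by the $x^m$ with $\langle m,v_i\rangle>0$. We have $\partial S\subset\mathfrak p$, so $\partial A\subset\mathfrak pA$ because $A$ is \'etale over $S$. As $\mathfrak p$ kills $F_{i,j}/F_{i,j-1}$, the null-homotopic operator $d\iota+\iota d$ is the nonzero scalar $-j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forms}]
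The circle action on $\cT$ descends to $\cT^a$, and $\Phi$ induces an equivariant tensor functor $L\cC\to\cT^a$. Taking endomorphisms of the unit, we obtain maps of commutative algebras with circle action
\[
CH(\cC)\longrightarrow\End_{\cT^a}(\one)\longleftarrow\End_\cT(\one)\longleftarrow R\Gamma\Big(X,\bigoplus_q\Omega^q_{log}[q]\Big).
\]
Here $\End_\cT(\one)=\Tot\cF(W_\bullet)$. The last map is pullback of forms from the \v Cech nerve of our cover of $X$, which commutes with $d$.

Forgetting the action and using \eqref{eq:end}, this diagram is
\[
\RHom(\cI,\cH)\xrightarrow{\ h\ }\RHom(\cI,\cF)\longleftarrow\RHom(\oo,\cF)\longleftarrow R\Gamma\Big(X,\bigoplus_q\Omega^q_{log}[q]\Big).
\]
The first arrow is an isomorphism by Proposition~\ref{main}. The other two are isomorphisms by Lemma~\ref{sections}. This proves the equivalence of mixed complexes, and with it the formula for $HH_n$.

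Represent the right side by the bounded \v Cech complex of a finite affine Zariski cover, with differential $\delta$. Its periodic complex is obtained by adjoining $u^{\pm1}$, with $u$ of homological degree $-2$, and using the differential $\delta+ud$. This is the \v Cech--de Rham complex of $\Omega^\bullet_{log}$ made $2$-periodic, and the filtration by powers of $u$ is the Hodge filtration up to reindexing. This identifies the spectral sequences. Lemma~\ref{dR} then gives the formula for $HP_\epsilon$.
\end{proof}

\subsection{Computation of the trace}\label{trace}
The category $\cC$ is a retract of $\cP$ by colimit-preserving functors, so it is dualizable. The trace of its identity functor is its continuous Hochschild homology in the sense of Efimov \cite{Ef}. By cyclicity, this equals the trace of $\cI\otimes-$ on $\cP$.

The proof of Proposition~\ref{loop} shows that $\cP$ is generated by perfect complexes, and $\oo_\XX$ is compact. So $\XX$ is a perfect stack, and the trace of the functor with kernel $\Delta_*\cI$ is $R\Gamma(\XX,\Delta^*\Delta_*\cI)$ \cite{BZFN}. Since $\pi_*\cI$ is the ideal $\cI_D$ of the reduced boundary, Proposition~\ref{main} gives
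\[
\operatorname{tr}(\mathrm{id}_\cC)=R\Gamma(\XX,\cI\otimes\cH)=R\Gamma\Big(X,\bigoplus_q\cI_D\otimes\Omega^q_{log}[q]\Big).
\]

For $(\mathbb G_m,\mathbb P^1,\{0,\infty\})$ the trace is $k\oplus k[-1]$. Theorem~\ref{forms} gives $k\oplus k[1]$, which is the value found in \cite{V}. So the trace cannot be the Hochschild homology meant there.

When $X$ is proper, however, the two determine each other. A toroidal variety is Cohen--Macaulay with dualizing sheaf $\cI_D\otimes\Omega^r_{log}$. Serre duality therefore identifies the dual of $R\Gamma(X,\cI_D\otimes\Omega^q_{log})[q]$ with $R\Gamma(X,\Omega^{r-q}_{log})[r-q]$. Thus $CH(\cC)\simeq\operatorname{tr}(\mathrm{id}_\cC)^\vee$ as complexes, and the groups $HH_n$ of Theorem~\ref{forms} can be recovered from $\cC$ without its tensor product.

\end{document}
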